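\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.8,centering]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{assumption}{Assumption (SR)}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Self-avoiding walks with generalised bond repulsion]{``True'' self-avoiding walks with generalised bond repulsion: functional and local limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the nearest-neighbour walk on $\Z$ that crosses an edge with probability proportional to $\exp(-\beta m^\kappa)$, where $m$ is the number of earlier crossings of that edge and $\kappa\in(0,1]$. We prove that the walk, scaled by $n^{(1+\kappa)/(2+\kappa)}$, converges jointly with its local times to an explicit time change of the true self-repelling motion. Convergence of the walk was known for $\kappa=1$. The key step is to show that two of the branching-like chains describing the local times merge exactly soon after they come close.

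We also prove a uniform local limit theorem for the position of the walk at a deterministic time. This is new for every $\kappa$, including the ``true'' self-avoiding walk $\kappa=1$. Both results hold for a class of weights defined by a regular variation condition.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Scaling limits of the walks and their local times}
The local times of a walk with bond repulsion, stopped at a crossing of a given edge, form Markov chains in the space variable. These chains resemble critical branching processes, and T\'oth found their scaling limits in \cite{T94,T95,T96}. For the position of the walk, his method gives a limit law only at an independent geometric time. In this paper we remove the randomisation, at both the functional and the local level, for exponential and stretched exponential repulsion.

Exponential repulsion gives the bond version of the ``true'' self-avoiding walk of \cite{APP}. Its expected limit, the true self-repelling motion (TSRM), was constructed by T\'oth and Werner \cite{TW}, and the marginal densities were computed in \cite{DT}. Convergence to the TSRM was proved for a related lattice model in \cite{NR}, and for the walk itself by Kosygina and Peterson \cite{KP}. For asymptotically constant weights see \cite{KMP}. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} recently gave general criteria for deducing functional limits from joint Ray--Knight theorems, and used them to settle polynomial repulsion; see also \cite{Yu}.

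Two problems have, to our knowledge, remained open. The first is the functional limit under the stretched exponential repulsion of \cite{T94}, a model which \cite{KP} lists among those whose scaling limit had not been constructed. The second is the local limit theorem at a deterministic time, even for exponential repulsion. As pointed out in \cite[\S3]{KP}, already at a geometric time the argument of \cite{T95} gives only a pointwise lower bound for the position. Deterministic times were treated by local methods in \cite{MPV} for repulsion on \emph{directed} edges, where the limiting local time profile is not random.

Fix $w:\{0,1,\ldots\}\to(0,\infty)$. Let $S$ be a nearest-neighbour walk with $S(0)=0$. We call $\{x,x+1\}$ the edge $x$ and write $\ell(t,x)$ for the number of its crossings, in either direction, in the first $t$ steps. Given the past, on $\{S(t)=x\}$, the walk steps to the right with probability
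\[
\frac{w(\ell(t,x))}{w(\ell(t,x-1))+w(\ell(t,x))}.
\]

\begin{assumption}
The sequence $r(m):=\log(w(m)/w(m+1))$ is eventually positive, converges to some $r_\infty\in[0,\infty)$, and satisfies
\[
m\Big(\frac{r(m+1)}{r(m)}-1\Big)\to\kappa-1\quad\text{as $m\to\infty$, for some $\kappa\in(0,1]$.}
\]
\end{assumption}

Thus $r$ is regularly varying with index $\kappa-1$, and $r_\infty>0$ forces $\kappa=1$. For $m\ge1$ set
\[
v(m):=\frac{4\sum_{k\in\Z}k^2e^{-r(m)k^2}}{\sum_{k\in\Z}e^{-r(m)k^2}},\qquad L(m):=\frac{m^2}{v(m)},
\]
with $v(m):=1$ if $r(m)\le0$. Non-integer arguments are rounded up. Then $v\asymp 1/r$ at infinity, and $v\sim2/r$ if $r_\infty=0$. The function $L$ is regularly varying with index $1+\kappa$. Choose positive integers $b_n$, and define $a_n$, by
\[
b_nL(b_n)\sim n,\qquad a_n:=n/b_n\sim L(b_n).
\]

Let $X$ be the TSRM and $\Lambda(t,x)$ its occupation density (see Theorem~\ref{thm:TW}). Put
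\[
q:=\frac{1+\kappa}2,\qquad f(h):=(qh)^{1/q},\qquad \Theta(t):=\int_\R f(\Lambda(t,x))\,dx .
\]
The map $\Theta$ is an increasing homeomorphism of $[0,\infty)$. Define
\[
X_\kappa(t):=X(\Theta^{-1}(t)),\qquad \Lambda_\kappa(t,x):=f\big(\Lambda(\Theta^{-1}(t),x)\big).
\]

\begin{theorem}\label{thm:FLT}
Under Assumption (SR), as $n\to\infty$,
\[
\Big(\frac{S(\fl{nt})}{a_n},\ \frac{\ell(\fl{nt},\fl{a_nx})}{b_n}\Big)_{t\ge0,\,x\in\R}\stackrel{d}{\to}\big(X_\kappa(t),\Lambda_\kappa(t,x)\big)_{t\ge0,\,x\in\R}
\]
in the sense of locally uniform convergence.
\end{theorem}

\begin{remark}
(a) For $w(m)=\exp(-\beta m^\kappa)$ with $\beta>0$ and $\kappa\in(0,1)$, we have
\[
a_n\sim(\beta\kappa/2)^{1/(2+\kappa)}\,n^{(1+\kappa)/(2+\kappa)}.
\]
The limits thus have all self-similarity indices in $(1/2,2/3)$, yet they all follow the path of the TSRM. Only the clock depends on $\kappa$.

(b) If $\kappa=1$, then $X_\kappa=X$. For $w(m)=e^{-\beta m}$ we recover \cite[Thm~1]{KP}.

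(c) Assumption (SR) also covers $(m+1)^\gamma\exp(-\beta m^\kappa)$ and $\exp(-m/\log(m+2))$, and it does not require $w$ to be monotone. Polynomial weights and repulsion on sites are not treated here.
\end{remark}

We use only the following properties of the TSRM.

\begin{theorem}[{\cite{TW}; see also \cite[\S2.1]{KP}}]\label{thm:TW}
The process $X$ is continuous, starts at $0$, and has a jointly continuous occupation density $\Lambda$. For $z=(x,h)\in\R\times(0,\infty)$, the time $\tau_z:=\inf\{t:\Lambda(t,x)>h\}$ is a.s.\ finite. For any finite set of such points, the curves $B^z(y):=\Lambda(\tau_z,y)$, $y\ge x$, are standard Brownian motions started from $h$. They are reflected at $0$ while $y\le0$ and absorbed at $0$ when $y\ge0$. They move independently until they meet, and coincide afterwards.
\end{theorem}

Let $T(x,m)$ be the time of the $m$-th crossing of the edge $x$, with $T(x,0):=0$. These times are finite by Lemma~\ref{lem:rep} below. The discrete counterparts of the curves $B^z$ are the profiles
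\[
Z^{x,m}(y):=\ell(T(x,m),y),\qquad\text{which satisfy}\qquad T(x,m)=\sum_{y\in\Z}Z^{x,m}(y).
\]
Between two crossing times, the walk travels exactly as far as the point where the two profiles merge. This is why merging points govern tightness in \cite{KP}. The difference of two ordered profiles is non-negative, so a merging point is the hitting time of a boundary point. Convergence of the profiles does not imply convergence of such times.

Mijatovi\'c, Povar and Uribe Bravo \cite{MPU} met this obstacle for the zeros of a critical branching process with immigration, and we follow their approach. They split the hitting time of $0$ at the first passage below a level $\eps>0$. The first part is handled path-wise, and the law of the remainder is controlled uniformly in the scaling parameter. Their control comes from generating functions. Our chains have no exact branching property, so we use supermartingales instead.

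\begin{theorem}[Close profiles merge]\label{thm:merge}
Under Assumption (SR), for all $K,\eta>0$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\ \sup\ \p\big(Z^{x,m}(x+\ce{\eta a_n})\ne Z^{x,m'}(x+\ce{\eta a_n})\big)=0 .
\]
The supremum is over $x\in\Z$ and integers $m\equiv m'\pmod 2$ with $0\le m\le m'\le Kb_n$ and $m'-m\le\eps b_n$, where $m=0$ is allowed only if $x\ge0$.
\end{theorem}

\subsection{The local limit theorem}
Our second main result concerns individual probabilities.

\begin{theorem}\label{thm:LLT}
Under Assumption (SR), $X_\kappa(1)$ has a continuous density $\varphi_\kappa$, and
\[
\sup_{k\in\Z,\ k\equiv n\ (\mathrm{mod}\ 2)}\Big|\frac{a_n}2\,\p(S(n)=k)-\varphi_\kappa\Big(\frac k{a_n}\Big)\Big|\to0\quad\text{as $n\to\infty$.}
\]
\end{theorem}

It is a consequence of a local limit theorem for the crossing times. To prove the latter, we apply the splitting at level $\eps$ on every intermediate scale. This produces pairs of profiles with the same endpoints but different areas, which forces the characteristic function of the area to decay.

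The $m$-th crossing of the edge $x$ ends at a site determined by $x$ and the parity of $m$. Hence $T(x,m)$ has a deterministic parity, which alternates with $m$.

\begin{theorem}\label{thm:cross}
Let Assumption (SR) hold.
\begin{enumerate}
\item[(i)] There is $C<\infty$ such that $n\p(T(x,m)=n)\le C\min\{1,(b_n/m)^2\}$ for all $x\in\Z$ and $m,n\ge1$.
\item[(ii)] If $x_n/a_n\to x\in\R$ and $m_n/b_n\to u\in(0,\infty)$, then $T(x_n,m_n)/n$ converges weakly to a law with a continuous density $g_{x,u}$. If moreover $T(x_n,m_n)$ has the parity of $n$, then $\frac n2\p(T(x_n,m_n)=n)\to g_{x,u}(1)$.
\item[(iii)] If $|x_n|/a_n\to\infty$ and $m_n/b_n\to u\in(0,\infty)$, then $n\p(T(x_n,m_n)=n)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
We start from the decomposition used in \cite{T95}. If $k\equiv n$, then $S(n)=k$ precisely when the $n$-th step crosses the edge $k-1$ or the edge $k$. Hence
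\[
\frac{a_n}2\p(S(n)=k)=\sum_{y\in\{k-1,k\}}\frac1{b_n}\sum_{m\ge1}\frac n2\,\p(T(y,m)=n).
\]
In each inner sum, every second $m$ has the admissible parity. Let $k_n\equiv n$ and $k_n/a_n\to x\in[-\infty,\infty]$. By Theorem~\ref{thm:cross} and dominated convergence, the right-hand side tends to
\[
\varphi_\kappa(x):=\int_0^\infty g_{x,u}(1)\,du\quad(x\in\R),\qquad\varphi_\kappa(\pm\infty):=0 .
\]
This holds for every such sequence, and $[-\infty,\infty]$ is compact. So $\varphi_\kappa$ is continuous and the convergence is uniform. Summing over $k/a_n$ in a bounded interval and applying Theorem~\ref{thm:FLT} shows that $\varphi_\kappa$ is the density of $X_\kappa(1)$.
\end{proof}

\subsection{Organisation of the rest of the paper}
Section~\ref{sec:FLT} deduces Theorem~\ref{thm:FLT} from Theorem~\ref{thm:merge} and a joint Ray--Knight theorem, Proposition~\ref{prop:RK}. Section~\ref{sec:chains} proves these two results and Theorem~\ref{thm:cross}. Appendix~\ref{app} contains the estimates for a single site.

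Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\equiv$ denotes congruence modulo $2$. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Thms~1.5.2, 1.5.6]{BGT} without comment.

\section{Proof of Theorem~\ref{thm:FLT}}\label{sec:FLT}

We first check that $\Theta$ is a homeomorphism. It is continuous because $\Lambda$ is continuous and $X$ is locally bounded. It is strictly increasing because $\int\Lambda(t,x)\,dx=t$. It is unbounded because, by Theorem~\ref{thm:TW} and Fubini's theorem, $\Lambda(t,x)\to\infty$ for almost every $x$.

Say that $(x_n,m_n)$ \emph{approximates} $z=(x,h)\in\R\times(0,\infty)$ if $x_n/a_n\to x$ and $m_n/b_n\to f(h)$. In that case write
\[
P_n^z(y):=Z^{x_n,m_n}(\fl{a_ny})/b_n,\qquad \theta_n^z:=T(x_n,m_n)/n=\int_\R P^z_n(y)\,dy .
\]

\begin{proposition}\label{prop:RK}
Let Assumption (SR) hold.
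\begin{enumerate}
\item[(i)] For finitely many points $z=(x,h)$ and any approximations, the restrictions of $P^z_n$ to $[x,\infty)$ converge jointly in law, locally uniformly, to the curves $f(B^z)$.
\item[(ii)] For each $z$, the whole profile $P_n^z$ converges in law, locally uniformly, to a continuous process whose law does not depend on the approximation. The endpoints of its support are tight. In particular, $\theta^z_n$ converges in law.
\end{enumerate}
\end{proposition}

Let $\mathcal D$ be the set of points of $\R\times(0,\infty)$ with rational coordinates. Approximate $z=(x,h)\in\mathcal D$ by $(\fl{a_nx},\ce{b_nf(h)})$. By Skorokhod's representation, we may place a copy of the walk for each $n$, and the TSRM, on one probability space so that the convergence in (i) holds a.s.\ for all $z\in\mathcal D$. Put $\theta^z:=\Theta(\tau_z)$. We add to $\mathcal D$ a symbol $o$, with $\tau_o=\theta^o=\theta^o_n=0$ and $P^o_n=0$.

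\begin{proof}[Proof of Theorem~\ref{thm:FLT}, Step 1: whole profiles and crossing times]
We show that, for $z\in\mathcal D$,
\begin{equation}\label{eq:step1}
\sup_{y\in\R}|P^z_n(y)-\Lambda_\kappa(\theta^z,y)|\stackrel{\p}{\to}0\qquad\text{and}\qquad\theta^z_n\stackrel{\p}{\to}\theta^z .
\end{equation}
As in the duality of \cite{TW}, the left part of a profile is read off from the right parts of the others. Let $z=(x,h)$ and $z'=(y,h')$ be in $\mathcal D$, with $y<x$. Almost surely $B^{z'}(x)\ne h$.

If $h'<\Lambda(\tau_z,y)$, then $\tau_{z'}\le\tau_z$, and so $B^{z'}(x)<h$. For large $n$ we then have $P_n^{z'}(x)<P^z_n(x)$. This forces $\theta_n^{z'}<\theta_n^z$, and hence $P_n^z(y)\ge P^{z'}_n(y)\ge f(h')$. In the same way, $h'>\Lambda(\tau_z,y)$ gives $P^z_n(y)\le f(h')+1/b_n$ for large $n$.

Thus $P^z_n(y)\to f(\Lambda(\tau_z,y))$ a.s.\ for every rational $y$. The tightness in Proposition~\ref{prop:RK}(ii) turns this into the first limit in \eqref{eq:step1}. The second follows by integration, since the supports are tight.
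\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FLT}, Step 2: the range between two crossing times]
Fix $z,z'\in\mathcal D$. Let $[\underline X,\overline X]$ be the range of $X$ between $\tau_z$ and $\tau_{z'}$. We claim that, for every $\eta>0$,
\begin{equation}\label{eq:step2}
\p\big(S(\fl{nt})/a_n\in[\underline X-3\eta,\overline X+3\eta]\text{ for all $t$ between $\theta^z_n$ and $\theta_n^{z'}$}\big)\to1 .
\end{equation}
By joint continuity, $\Lambda(\cdot,y)$ is constant on any compact time interval on which $X$ avoids $y$. It follows that $X(\tau_{(x,h)})=x$, and that $\Lambda(\tau_z,y)=\Lambda(\tau_{z'},y)$ for $y>\overline X$.

Fix $y\in\eta\Z$. On $\{y>\overline X\}$, the point $y$ lies to the right of the first coordinates of $z$ and $z'$ (read as $0$ for $o$). On this event, $P^z_n(y)-P^{z'}_n(y)\to0$ in probability by \eqref{eq:step1}. To the right of their starting edges, the two profiles have the same parity and are driven by the same independent random maps (Lemma~\ref{lem:rep}). Apply the Markov property at the edge $\fl{a_ny}$ and Theorem~\ref{thm:merge}, using that $P^z_n(y)$ and $P_n^{z'}(y)$ are tight. We find that
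\[
\p\big(y>\overline X,\text{ and the two profiles differ at the edge }\fl{a_ny}+\ce{\eta a_n}\big)\to0 .
\]
If the profiles agree at that edge, the walk does not cross it between the two times, so it stays to its left. With probability close to one, the smallest $y\in\eta\Z$ above $\overline X$ lies in a fixed finite set. This gives the upper bound in \eqref{eq:step2}. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FLT}, Step 3: conclusion]
If $s<t$, there is $(x,h)\in\mathcal D$ with $\Lambda(s,x)<h<\Lambda(t,x)$. So the times $\tau_z$, and hence the times $\theta^z$, are dense in $[0,\infty)$.

Fix $R,\delta>0$. Choose a finite set $F\subset\mathcal D$, containing $o$, with the following property. With probability at least $1-\delta$, the interval $[0,R+1]$ is covered by intervals between consecutive points of $\{\theta^z:z\in F\}$, on each of which $X_\kappa$ and $\Lambda_\kappa(\cdot,x)$, uniformly in $x$, oscillate by less than $\delta$.

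On this event, and with probability tending to one, the corresponding intervals with endpoints $\theta_n^z,\theta_n^{z'}$ cover $[0,R]$. For $t$ in such an interval, \eqref{eq:step2} confines the position of the walk. The scaled local time profile at time $t$ lies between $P_n^z$ and $P_n^{z'}$ by monotonicity. By \eqref{eq:step1} and the continuity of the limit, both are within $3\delta$ of their claimed limits, uniformly in $t\le R$. As $\delta$ is arbitrary, the convergence holds in probability under our coupling.
\end{proof}

\section{Merging times and areas of the branching-like chains: proofs of Theorems~\ref{thm:merge} and~\ref{thm:cross}}\label{sec:chains}

We first write the profiles as compositions of independent monotone random maps. Lemma~\ref{lem:step} describes one map, and Lemma~\ref{lem:chain} deduces bounds for one chain. These give the merging estimate, which in turn gives the joint Ray--Knight theorem. A second merging argument, Lemma~\ref{lem:couple}, leads to the local bounds on areas in Lemmas~\ref{lem:Fourier} and~\ref{lem:point}. The two lines of argument meet in Theorem~\ref{thm:cross}:
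\[
\text{Lemmas \ref{lem:step}--\ref{lem:rep}}\ \longrightarrow\
\left\{\begin{array}{c}
\text{Theorem \ref{thm:merge}}\to\text{Proposition \ref{prop:RK}}\\[2pt]
\text{Lemma \ref{lem:couple}}\to\text{Lemma \ref{lem:Fourier}}\to\text{Lemma \ref{lem:point}}
\end{array}\right\}\ \longrightarrow\ \text{Theorem \ref{thm:cross}}.
\]

\subsection{The chains}
We use T\'oth's representation \cite{T94,T95,T96}, with Rubin's exponential clocks \cite{Dav}. When the walk is at the site $y$, call $i=\ell(\cdot,y-1)$ the \emph{left count} and $j=\ell(\cdot,y)$ the \emph{right count}. The left count is odd if and only if $y>0$, and the right count is odd if and only if $y<0$. Between consecutive visits to $y$, one of the counts increases by $2$.

Take independent standard exponential variables $E^\pm_{y,k}$ and set
\[
A_y^\pm(i):=\sum_{0\le k<i,\ k\equiv i}E^\pm_{y,k}/w(k).
\]
From $y$, with counts $(i,j)$, let the walk step right if $A^+_y(j+2)<A_y^-(i+2)$ and left otherwise. By lack of memory, this produces the law of $S$.

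For $m\ge0$, let $\bar m\in\{m,m+1\}$ have the parity of the left count at $y$. Define
\[
\Phi_y(m):=\max\{j\ge0:\ j\text{ has the parity of the right count at }y,\ A_y^+(j)\le A_y^-(\bar m)\}.
\]
The maps $\Phi_y$ are independent and non-decreasing. The \emph{chain from $(x,m)$} is given by $Z(x)=m$ and $Z(y)=\Phi_y(Z(y-1))$ for $y>x$. For $y>x$, it is odd when $y<0$ and even when $y\ge0$. In the latter region, $0$ is absorbing.

Call a step \emph{regular} if $y\ne0$ and $\bar m=m+1$. Only the first step of a chain and its step at $y=0$ can be irregular. All regular steps have the same kernel $p$, given by
\begin{equation}\label{eq:kernel}
\p(\Phi(m)\ge j)=\p(A(j)\le A'(m+1)),\qquad j\equiv m,
\end{equation}
where $A,A'$ are independent copies of $A_0^+$. For $m\geq1$, we have $p(m,j)>0$ whenever $0\le j\equiv m$. Write $\Delta(m):=\Phi(m)-m$. The next lemma is proved in Appendix~\ref{app}.

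\begin{lemma}\label{lem:step}
{\rm(a)} For every step, all $m\ge1$ and $u\ge0$, we have $\p(|\Delta(m)|>u\sqrt{v(m)})\le Ce^{-cu}$.

For regular steps at one site, the following hold.
\begin{enumerate}
\item[(b)] As $m\to\infty$, $\E\Delta(m)^2\sim v(m)$ and $\E\Delta(m)=\big(\frac{1-\kappa}4+o(1)\big)v(m)/m$.
\item[(c)] If $m\to\infty$ and $m'/m\to\lambda\in(1,\infty)$, then $\E[\Delta(m)\Delta(m')]=o(v(m))$.
\item[(d)] For every $K$ and all large $m$, we have $p(m,j)\ge c_K/\sqrt{v(m)}$ whenever $j\equiv m$ and $|j-m|\le K\sqrt{v(m)}$.
\item[(e)] For large $m$ and even $g\in[2,m]$, we have $\p\big(|\Delta(m+g)-\Delta(m)|\ge\sqrt{g\wedge v(m)}\big)\ge c$.
\end{enumerate}
\end{lemma}

Since $v(m)=o(m)$, parts (a) and (b) and Taylor's formula give, for regular steps and fixed $\gamma>0$,
\begin{equation}\label{eq:power}
\E\Phi(m)^\gamma-m^\gamma=\frac\gamma2\,(\gamma-q+o(1))\,\frac{m^\gamma}{L(m)}\qquad\text{as $m\to\infty$.}
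\end{equation}
We use powers as Lyapunov functions, following Lamperti \cite{Lam}. Let $U_y:=\sum_{x\le y'<y}Z(y')$ be the area collected before $y$.

\begin{lemma}\label{lem:chain}
The chain $Z$ from $(x,m)$ satisfies the following, uniformly in $x\in\Z$ and $m,M\ge1$.
\begin{enumerate}
\item[(i)] For every integer $k\geq1$, $\p(Z\text{ leaves }[m/2,2m]\text{ within $l$ steps})\le C_k(l/L(m))^k$.
\item[(ii)] $\p(Z\text{ exceeds $M$ before visiting }\{0,1\})\le C(m/M)^{q/2}$.
\item[(iii)] For $1\le m_1\le M$, the expected number of visits to $[1,m_1]$ before $Z$ first exceeds $M$ is at most $CL(m_1)(M/m_1)^{3q/2}$.
\item[(iv)] $\E\,\#\{y\ge x:\ Z(y)\ge1,\ U_y\le ML(M)\}\le CL(M)$.
\end{enumerate}
In particular, $Z$ is a.s.\ absorbed at $0$.
\end{lemma}

\begin{proof}
(i) We may assume that $m$ is large and $l/L(m)$ is small. Write $v=v(m)$. Before the exit, the conditional means of the increments sum in absolute value to at most $Clv/m+C\sqrt v\le m/4$. By Lemma~\ref{lem:step}(a) and Burkholder's inequality, the maximum of the stopped martingale part has $2k$-th moment at most $C_k(lv)^k$. Markov's inequality gives the claim.

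(ii) Let $F(m)=m^{q/2}+K$ for $m\ge2$, and $F(0)=F(1)=0$. By \eqref{eq:power}, there is $m_0$, not depending on $K\geq0$, such that a regular step from $m\ge m_0$ does not increase the mean of $F$. From $2\le m<m_0$, the chain enters $\{0,1\}$ with probability bounded below. So the same holds for these $m$ once $K$ is large. Each of the at most two irregular steps multiplies the mean of $F$ by at most $C$. Optional stopping gives the claim.

(iii) We may assume that $M$ is large. Let $\gamma=3q/2$ and $F(m)=((m\vee m_0)\wedge2M)^\gamma$, with $m_0$ a large constant. A regular step from $m\in[1,M]$ raises the mean of $F$ by at least $cm^\gamma/L(m)$. For $m\ge m_0$ this is \eqref{eq:power}: the truncation at $2M$ costs $O(M^{-2})$ by monotonicity and Lemma~\ref{lem:step}(a), while $m^\gamma/L(m)\ge c/M$. For $m<m_0$ it holds because $F(m)=\min F$ and $\p(\Phi(m)>m_0)>0$.

The function $m^\gamma/L(m)$ has negative index, so it is at least $cm_1^\gamma/L(m_1)$ on $[1,m_1]$. Since $0\le F\le(2M)^\gamma$ and at most two steps are irregular, optional stopping gives the claim.

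(iv) For bounded $M$ this is trivial. Otherwise, use (iii) with both levels equal to $2M$. From any state, with probability at least $1/2$, the chain is absorbed or exceeds $2M$ within $CL(M)$ steps. In the second case, (i) shows that with probability at least $1/2$ it then stays above $M$ for $cL(M)$ steps. So in each stretch of $CL(M)$ steps, with conditional probability at least $1/4$, the chain is absorbed or collects area $cML(M)$. A bounded number of such successes ends the count.

Finally, in the region $y\ge0$ the chain leaves $[1,M]$ by (iii). By (ii), it does so at $0$ with probability tending to one as $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rep}
All $T(x,m)$ are a.s.\ finite. For $m\geq1$, the process $(Z^{x,m}(y))_{y\ge x}$ is the chain from $(x,m)$. The process $(Z^{x,m}(-1-y))_{y\ge-1-x}$ is independent of it and has the law of the chain from $(-1-x,m)$.
\end{lemma}

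\begin{proof}
Since $w$ is bounded, $A_y^\pm(i)\to\infty$ as $i\to\infty$. So if a site is visited infinitely often, then so are both its neighbours. Hence either all $T(x,m)$ are finite or $S\to\pm\infty$.

Suppose that $S\to+\infty$, and let $N(y)$ be the total number of crossings of the edge $y$. The last departure from $y\ge1$ is to the right, with counts $(N(y-1),N(y)-1)$. Thus $N(y)+1\le\Phi_y(N(y-1)+1)$. By monotonicity, the chain from $(0,N(0)+1)$ is never absorbed. This has probability zero by Lemma~\ref{lem:chain}. The case $S\to-\infty$ is symmetric.

Now consider the time $T(x,m)$ and a site $y>x$, and let $m_1=Z^{x,m}(y-1)$. If the walk has never departed from $y$, then $y>0$, $m_1\le1$ and $Z^{x,m}(y)=0=\Phi_y(m_1)$. Otherwise its last departure from $y$ was to the left, with counts $(\bar m_1-2,Z^{x,m}(y))$. That departure corresponds to the clock time $A_y^-(\bar m_1)$, so again $Z^{x,m}(y)=\Phi_y(m_1)$. By reflection, the left part of the profile is obtained in the same way from the clocks at the sites $y\le x$.
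\end{proof}

\subsection{Merging and the joint Ray--Knight theorem}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Let $Z\le Z'$ be the chains from $(x,m)$ and $(x,m')$. They always have the same parity, and they stay equal once they meet. Fix a small $\delta>0$ and let $\eps\le\delta$.

\emph{Case $m\le\delta b_n$.} The chains have merged by the time $Z'$ visits $\{0,1\}$. Apply Lemma~\ref{lem:chain}(ii) and (iii) with $m_1=M=\sqrt\delta\,b_n$. The probability that they have not merged after $\ce{\eta a_n}$ steps is at most
\[
C\delta^{q/4}+CL(\sqrt\delta\,b_n)/(\eta a_n)\ \longrightarrow\ C\delta^{q/4}+C\delta^q/\eta .
\]

\emph{Case $\delta b_n<m\le Kb_n$.} Write $v=v(m)$. For $\lambda\in(0,\eta)$ put $l=\ce{\lambda a_n}$ and $G=\sqrt{lv}$. For large $n$ we have $v\le G\le C_{\delta,K}\sqrt\lambda\,m$. Let $\sigma$ be the number of steps until $Z$ leaves $[m/2,2m]$ or the gap $Z'-Z$ leaves $(0,G]$.

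Consider a regular step before $\sigma$, which takes the gap from $g$ to $g'$. We have the identity
\[
\sqrt{g'}-\sqrt g=\frac{g'-g}{2\sqrt g}-\frac{(\sqrt{g'}-\sqrt g)^2}{2\sqrt g}.
\]
By Lemma~\ref{lem:step}(b), $g'-g$ has conditional mean $O(v/m)$. By Lemma~\ref{lem:step}(e), $(\sqrt{g'}-\sqrt g)^2\ge c(g\wedge v)/g$ with probability at least $c$. If $\lambda$ is small and $n$ is large, then $G/m$ and $v/m$ are small. The conditional mean of $\sqrt{g'}-\sqrt g$ is therefore at most
\[
\frac{Cv}{m\sqrt g}-\frac{c\,(g\wedge v)}{g^{3/2}}\le-\frac{c\,(g\wedge v)}{2g^{3/2}}\le-\frac{cv}{2G^{3/2}}=-\frac{c\sqrt G}{2l}.
\]
An irregular step raises the mean of $\sqrt g$ by at most $Cv^{1/4}$. Put $\Gamma=\sqrt{\eps b_n}+Cv^{1/4}$. By optional stopping, the gap exceeds $G$ at $\sigma$ with probability at most $\Gamma/\sqrt G$, and $\p(\sigma>l)\le C\Gamma/\sqrt G+2/l$.

Together with Lemma~\ref{lem:chain}(i), this bounds the upper limit of the probability of no merging within $l$ steps by $C_{\delta,K}(\eps^{1/2}\lambda^{-1/4}+\lambda)$. Let $\eps$, then $\lambda$, then $\delta$ tend to $0$.
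\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RK}]
Let $B^z_n:=f^{-1}(P_n^z)$ on $[x,\infty)$, where $f^{-1}(u)=u^q/q$. By Lemmas~\ref{lem:step}(a) and~\ref{lem:chain}(i), we may ignore the irregular steps and the $o(a_n)$ edges between $x_n$ and $a_nx$.

\emph{Tightness.} Compare the chain with one started from $\ce{Kb_n}$, where $K$ is large, and apply Lemma~\ref{lem:chain}(i). This shows that $B_n^z$ is bounded in probability on compact intervals.

While $B^z_n$ is in a compact subset of $(0,\infty)$, its increments have conditional mean $o(1/a_n)$, by \eqref{eq:power} with $\gamma=q$. Their fourth moment is $O(a_n^{-2})$. When the chain is at $m$, their variance is asymptotic to
\[
(m/b_n)^{\kappa-1}v(m)/b_n^2\sim1/a_n .
\]
By Lemma~\ref{lem:step}(a) and monotonicity, a step from a bounded height changes $B^z_n$ by a fixed positive amount with probability $o(1/a_n)$. It follows that $\phi(B^z_n)$ is tight, with continuous limits, for every smooth $\phi$ that is constant near $0$ and near $\infty$. Such functions approximate the identity uniformly on compact sets, so the same holds for $B^z_n$.

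Let $(\tilde B^z)$ be a joint subsequential limit. By the moment estimates, $\phi(\tilde B^z)-\frac12\int\phi''(\tilde B^z)\,dy$ is a martingale in the joint filtration for all such $\phi$.

\emph{Behaviour at $0$.} For $y<0$ the chain is positive. By Lemma~\ref{lem:chain}(iii), the expected time that $P_n^z$ spends there below $\eps$, before exceeding $K$, has upper limit at most $C_K\eps^{q/2}$. So $\tilde B^z$ spends no time at $0$ while $y\le0$. In that region, the martingale property then extends to $\phi\in C_c^2[0,\infty)$ with $\phi'(0)=0$, by cutting off $\phi'$ near $0$. Hence $\tilde B^z$ is a reflected Brownian motion there. For $y\ge0$, apply Lemma~\ref{lem:chain}(ii) at the first passage of $P^z_n$ below $\eps$ and let $\eps\to0$. This shows that $\tilde B^z$ is absorbed at $0$.

\emph{Joint law.} By Lemma~\ref{lem:step}(c), the increments of two curves at distinct positive heights have covariance $o(1/a_n)$. Using test functions of two variables supported away from the axes and the diagonal, we see that the martingale parts of $\tilde B^z$ and $\tilde B^{z'}$ have zero covariation on $\{\tilde B^z\ne\tilde B^{z'}\}$.

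We may assume that the convergence is almost sure. If the two limits meet at $y_0$, then for large $n$ the gap $|P_n^z-P^{z'}_n|$ has passed below $\eps$ by time $y_0+o(1)$. Apply Theorem~\ref{thm:merge} at this first passage time, and let $\eps$ and then $\eta$ tend to $0$. It follows that the limits coincide on $[y_0,\infty)$.

Now apply L\'evy's characterisation and Skorokhod's reflection lemma between the finitely many starting, meeting and absorption times. They identify $(\tilde B^z)$ with the system in Theorem~\ref{thm:TW}. This proves (i).

By Lemma~\ref{lem:rep}, part (i) applies to both independent halves of a profile. Lemma~\ref{lem:chain}(ii) and (iii), applied from the edge $x_n\vee0$, show that the absorption point divided by $a_n$ is tight. This proves (ii).
\end{proof}

\subsection{Local bounds for the area}

\begin{lemma}\label{lem:couple}
There are $l_0,\eps_0,c>0$ with the following property. Let $l_0\le l\le\eps_0L(m)$ and $G=\sqrt{lv(m)}$. Then two chains $Z,Z'$ with kernel $p$, both started from $m$, can be coupled so that
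\[
\p\Big(Z_{2l}=Z'_{2l},\quad \frac{Gl}8\le\sum_{t=1}^{2l}(Z_t-Z'_t)\le2Gl\Big)\ge c .
\]
\end{lemma}

\begin{proof}
It suffices to bound the lower limit of this probability by a fixed positive constant along any sequence with $l\to\infty$ and $l/L(m)\to0$. Write $v=v(m)$. Along such a sequence, $m\to\infty$, $G=o(m)$ and $\sqrt v=o(G)$.

\emph{Reaching level $\eps$.} Run the chains independently for $l$ steps. By Lemma~\ref{lem:step}(a), (b) and the martingale invariance principle, $(Z_{\fl{l\cdot}}-Z'_{\fl{l\cdot}})/G$ converges on $[0,1]$ to a Brownian motion with variance $2$. So, for every $\eps>0$, the event
\[
\max_{t\le l}|Z_t-Z'_t|\le G,\qquad\sum_{t\le l}(Z_t-Z_t')\ge Gl/4,\qquad|Z_l-Z'_l|\le\eps G
\]
has probability at least $c(\eps)>0$ in the limit.

\emph{From level $\eps$ to $0$.} Let $g$ denote the current gap and let $K$ be a large constant. From time $l$ on, use independent steps if $|g|>K\sqrt v$, and a maximal coupling of the two steps otherwise. Stop when $g=0$, when $|g|>G/8$, or when a chain leaves $[m/2,2m]$. Define
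\[
V(g)=|g|^{1/2}+K'v^{1/4}\quad(g\ne0),\qquad V(0)=0 .
\]
If $|g|>K\sqrt v$, Taylor's formula and Lemma~\ref{lem:step}(a), (b) bound the mean increment of $V$ by
\[
\frac{Cv}{m|g|^{1/2}}-\frac{cv}{|g|^{3/2}}+\frac{Cv^{3/2}}{|g|^{5/2}}\le-\frac{cv}{2G^{3/2}} .
\]
If $0<|g|\le K\sqrt v$, the chains merge in one step with probability at least $c_K$, by Lemma~\ref{lem:step}(d). The mean increment of $V$ is then at most $(C_K-c_KK')v^{1/4}$. For large $K'$ this is at most $-v^{1/4}\le-vG^{-3/2}$.

Note that $vG^{-3/2}=\sqrt G/l$. By optional stopping and Lemma~\ref{lem:chain}(i), the chains merge within $l$ steps, with $|g|\le G/8$ throughout, except with probability at most
\[
CV(\eps G)/\sqrt G+o(1)=C\sqrt\eps+o(1).
\]
Fix $\eps<1/8$ with $C\sqrt\eps<1/2$. On the successful event, the second stage changes the sum of the gaps by at most $Gl/8$, and the lemma follows.
\end{proof}

Let $U^{x,m}:=\sum_{y\ge x}Z(y)$ be the total area of the chain from $(x,m)$. Its parity is deterministic.

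\begin{lemma}\label{lem:Fourier}
For all $x\in\Z$, $m\ge1$ and $|\xi|\le\pi/2$,
\[
|\E e^{\ii\xi U^{x,m}}|\le C(1+|\xi|mL(m))^{-2}.
\]
Consequently, $\sup_s\p(U^{x,m}=s)\le C/(mL(m))$.
\end{lemma}

\begin{proof}
Write $v=v(m)$, $L=L(m)$ and $\omega=|\xi|mL=|\xi|\sqrt v\,L^{3/2}$. We may assume that $\omega$, and hence $m$, is large. For a chain with kernel $p$ started from $m_1$, set
\[
\chi_N(m_1):=\sum_j\big|\E[e^{\ii\xi(Z_1+\dots+Z_N)};Z_N=j]\big| .
\]
We claim that there is $N\le C(1+L\omega^{-2/3})$ such that
\begin{equation}\label{eq:contract}
\chi_N(m_1)\le1-c\qquad\text{for all }m_1\in[m/2,2m].
\end{equation}
Let $l=\fl{c_0(|\xi|\sqrt v)^{-2/3}}=\fl{c_0L\omega^{-2/3}}$. Here $c_0$ is so small that $2|\xi|l\sqrt{lv(m_1)}\le\pi$ for all these $m_1$. Since $\omega$ is large, $l\le\eps_0L(m_1)$.

If $l\ge l_0$, take $N=2l$. Let $\mathcal E$ be the event in Lemma~\ref{lem:couple} and $D$ the sum appearing in it. Then $c\le|\xi D|\le\pi$ on $\mathcal E$. In the definition of $\chi_N$, average over the two coupled chains. Since they have the same endpoint on $\mathcal E$, we get
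\[
\chi_N(m_1)\le\p(\mathcal E^c)+\E[\,|\cos(\xi D/2)|;\mathcal E]\le1-c .
\]

If $l<l_0$, then $|\xi|\sqrt v\ge c$, and we take $N=2$. Let $J=\{j\equiv m_1:|j-m_1|\le2+\sqrt v\}$, so that $|J|\ge3$ and $|J|\asymp\sqrt v$. By Lemma~\ref{lem:step}(d), $p(m_1,i)p(i,j)\ge c/v$ for $i,j\in J$. Separating off this constant part gives
\[
\chi_2(m_1)\le1-\frac cv|J|\Big(|J|-\Big|\frac{\sin(|J|\xi)}{\sin\xi}\Big|\Big)\le1-c,
\]
because $c/|J|\le|\xi|\le\pi/2$. This proves \eqref{eq:contract}.

As $\omega\le CL^2$, we have $N\le CL\omega^{-1/2}$. Apply the Markov property at the ends of the first $k=\ce{\omega^{1/4}}$ blocks of $N$ steps. At most two blocks contain an irregular step. Each term of $\chi_N$ is bounded by the corresponding transition probability. Hence
\[
|\E e^{\ii\xi U^{x,m}}|\le(1-c)^{k-2}+\p(Z\text{ leaves }[m/2,2m]\text{ within $kN$ steps}).
\]
Since $kN/L\le C\omega^{-1/4}$, Lemma~\ref{lem:chain}(i) with exponent $8$ bounds this by $C\omega^{-2}$. The last assertion follows by Fourier inversion on a lattice of span $2$.
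\end{proof}

This bound is weak when $m$ is small. The next one does not depend on the starting level.

\begin{lemma}\label{lem:point}
For all $x\in\Z$ and $m,s\ge1$, we have $\p(U^{x,m}=s)\le C/s$.
\end{lemma}

\begin{proof}
Let $\mu(s)=\sup_{x,m}\p(U^{x,m}=s)$ and $\Pi(s)=\max_{s'\le s}s'\mu(s')\le s$. On $\{U^{x,m}=s\}$ we have $\sum_yZ(y)\mathbf 1\{U_y<s/2\}\ge s/2$. The Markov property gives
\[
\frac s2\,\p(U^{x,m}=s)\le\sum_{y\ge x}\E\Big[Z(y)\,\p(U^{y,j}=s')\big|_{j=Z(y),\,s'=s-U_y};\ U_y<s/2\Big].
\]
Let $s$ be large and $\delta\in(0,1)$. If $Z(y)>\delta b_s$, the integrand is at most $C/L(\delta b_s)$, by Lemma~\ref{lem:Fourier}. If $Z(y)\le\delta b_s$, it is at most $2\delta b_s\Pi(s)/s$, since $s/2<s'\le s$. By Lemma~\ref{lem:chain}(iv), the expected number of non-zero terms is at most $CL(b_s)$. Therefore
\[
s\mu(s)\le C_\delta+C\delta\,\Pi(s),
\]
where $C$ does not depend on $\delta$. Choose $\delta$ with $C\delta\le1/2$. Since $\Pi$ is finite and non-decreasing, it is bounded.
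\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:cross}}
By Lemma~\ref{lem:rep},
\[
T(x,m)=U^++U^--m,
\]
where $U^+$ and $U^-$ are independent, with the laws of $U^{x,m}$ and $U^{-1-x,m}$.

(i) If $T(x,m)=n$, one of $U^\pm$ is at least $n/2$. Conditioning on the other and using Lemma~\ref{lem:point} gives $\p(T(x,m)=n)\le C/n$. For $m\ge b_n$, Lemma~\ref{lem:Fourier} gives the bound $C/(mL(m))\le Cn^{-1}(b_n/m)^2$, because $mL(m)$ has index $2+\kappa>2$.

(ii) Weak convergence is part of Proposition~\ref{prop:RK}(ii). Since $m_nL(m_n)/n\to u^{2+\kappa}$, Lemma~\ref{lem:Fourier} gives
\[
|\E e^{\ii\xi T(x_n,m_n)/n}|\le C_u(1+|\xi|)^{-2},\qquad|\xi|\le\pi n/2 .
\]
So the limit has an integrable characteristic function, and hence a continuous density $g_{x,u}$. When the parities agree, dominated convergence yields
\[
\frac n2\,\p(T(x_n,m_n)=n)=\frac1{2\pi}\int_{-\pi n/2}^{\pi n/2}e^{-\ii\xi}\,\E e^{\ii\xi T(x_n,m_n)/n}\,d\xi\to g_{x,u}(1).
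\]

(iii) By symmetry, assume that $x_n<0$. The chain from $(x_n,m_n)$ is positive on the $|x_n|$ edges $x_n,\dots,-1$. Lemma~\ref{lem:chain}(iv) with $M=2b_n$ and Markov's inequality give $\p(U^+\le n)\le Ca_n/|x_n|\to0$. By Lemma~\ref{lem:Fourier} applied to $U^-$, we obtain $\p(T(x_n,m_n)=n)\le C_u\p(U^+\le n)/n=o(1/n)$. \qed

\appendix
\section{Estimates for a single site: proof of Lemma~\ref{lem:step}}\label{app}

\subsection{Tails and decorrelation: parts (a) and (c)}
For $d\geq1$, let $H(i,d):=\p(A(i+d)\le A'(i))$, with $H(i,d):=0$ if $i<0$. For $k\ge-i$, put $\gamma_k(i):=w(i)/w(i+k)$. After relabelling the exponential variables,
\begin{equation}\label{eq:sum}
w(i)\big(A(i+d)-A'(i)\big)=\sum_{k<d,\ k\equiv d}\gamma_k(i)E_k-\sum_{k<0,\ k\equiv0}\gamma_k(i)E'_k .
\end{equation}
Let $i$ be large. Since $w$ is eventually decreasing, $r$ is regularly varying and $ir(i)\to\infty$, we have
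\begin{equation}\label{eq:gamma}
\gamma_k\ge1\quad(k\ge0),\qquad\gamma_k\le e^{-c|k|r(i)}\quad(k<0),\qquad\Big|\sum_{k<0}(-1)^k\gamma_k\Big|\le C .
\end{equation}
The last bound holds because $\gamma_k$ is monotone in $k$ apart from boundedly many terms.

Fix $\zeta_0>0$ such that $z:=\zeta_0\sqrt{r(i)}\le1/2$ for all large $i$. Chernoff's bound gives
\begin{equation}\label{eq:Chernoff}
H(i,d)\le\prod_{k<d,\ k\equiv d}(1+z\gamma_k)^{-1}\prod_{k<0,\ k\equiv0}(1-z\gamma_k)^{-1}\le Ce^{-cd\sqrt{r(i)}} .
\end{equation}
Indeed, the factors with $k<0$ have a bounded product, by \eqref{eq:gamma} and the inequality $-\log(1+t)\le-t+t^2$ for $t\ge-1/2$. The remaining $\fl{d/2}$ factors are at most $(1+z)^{-1}$ each.

For $j$ with the parity of the right count,
\[
\p(\Phi(m)\ge j)=H(\bar m,j-\bar m)\quad(j>\bar m),\qquad\p(\Phi(m)<j)\le H(j,\bar m-j)\quad(j<\bar m).
\]
For large $m$, \eqref{eq:Chernoff} therefore bounds the upper tail of $\Delta(m)$, and the lower tail down to $-m/2$. As $\Delta(m)\ge-m$, halving $c$ covers the rest. Bounded $m$ follow by monotonicity. This proves (a).

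For (c), let $|j-m|$ and $|j'-m'|$ be $O(\sqrt{v(m)})$. The event $\{\Phi(m)\ge j\}$ depends only on the variables $E^\pm_k$ with $k\le(m+m')/2$. The event $\{\Phi(m')\ge j'\}$ is determined by the sign of $w(m')(A^+(j')-A^-(m'+1))$. By \eqref{eq:gamma}, those variables contribute $o(1)$ to this sum in $L^1$. The rest of the sum is independent of them and has a uniformly bounded density, thanks to the term with $E^-_{m'-1}$. So $\Delta(m)/\sqrt{v(m)}$ and $\Delta(m')/\sqrt{v(m)}$ are asymptotically independent. Their product is uniformly integrable by (a), and their means tend to $0$ by (b), proved next. This gives (c).

\subsection{Variance and drift: part (b)}
Let $i=m+1$ and $r=r(i)$. By \eqref{eq:kernel}, for odd $d\ge1$,
\begin{equation}\label{eq:tails}
\p(\Delta(m)>d)=H(i,d),\qquad\p(\Delta(m)<-d)=H(i-d,d).
\end{equation}
Hence
\begin{equation}\label{eq:drift}
\E\Delta(m)=2\sum_{d\ge1\text{ odd}}\big(H(i,d)-H(i-d,d)\big).
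\end{equation}
The two terms in each difference are related by a shift of the weights, and we compare them through their Laplace transforms.

\emph{Truncation.} By (a), we may restrict to $d\le(\log m)^2/\sqrt r$. In \eqref{eq:sum}, we may also drop the terms with $k<-I$, where $I=\ce{(\log m)^2/r}=o(m)$. Indeed, they have $L^1$ norm at most $Cme^{-c(\log m)^2}$, and the term $k=-1$ has a bounded density. Both errors are smaller than any power of $m$.

The remaining indices form the set $\mathcal J=\{-I\le k<0\}\cup\{0<k<d:k\text{ odd}\}$. Let $s_k=1$ for odd $k$ and $s_k=-1$ for even $k$. Put
\[
\rho_k=\log\gamma_k(i),\qquad\tilde\rho_k=\log\gamma_k(i-d),\qquad\psi(z)=\sum_{k\in\mathcal J}\log(1+s_kze^{\rho_k}),
\]
and define $\tilde\psi$ in the same way from $\tilde\rho$.

Uniformly in $j=m+O(I)$ and in our range of $d$, Assumption (SR) gives $r(j)\sim r$ and $r(j-d)/r(j)=1+(1-\kappa+o(1))d/m$. Up to its sign, $\rho_k$ is a sum of $|k|$ consecutive values $r(j)$. Hence, uniformly,
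\begin{equation}\label{eq:rho}
\rho_k\sim kr,\qquad\tilde\rho_k-\rho_k=(1-\kappa+o(1))\,\frac{krd}m=o(1).
\end{equation}

\emph{Inversion.} Write $u=d\sqrt r$ and $z=\zeta\sqrt r$, with $\operatorname{Re}\zeta=\zeta_0$. On the real axis, $e^{-\psi}$ and $e^{-\tilde\psi}$ obey the bound in \eqref{eq:Chernoff}. Moving off the axis does not increase the modulus of any factor. For the $8\vee\ce{1/r}$ negative indices closest to $0$, it divides the modulus by at least $(1+cr|\operatorname{Im}\zeta|^2)^{1/2}$. By Bernoulli's inequality,
\begin{equation}\label{eq:modulus}
|e^{-\psi}|\vee|e^{-\tilde\psi}|\le Ce^{-cu}(1+|\zeta|)^{-8}.
\end{equation}
Up to the truncation errors, Laplace inversion gives
\begin{equation}\label{eq:invert}
H(i,d)=\frac1{2\pi\ii}\int_{\operatorname{Re}\zeta=\zeta_0}e^{-\psi}\,\frac{d\zeta}\zeta,\qquad H(i-d,d)=\frac1{2\pi\ii}\int_{\operatorname{Re}\zeta=\zeta_0}e^{-\tilde\psi}\,\frac{d\zeta}\zeta .
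\end{equation}
We shall use $|e^{-\psi}-e^{-\tilde\psi}|\le|\tilde\psi-\psi|\,(|e^{-\psi}|\vee|e^{-\tilde\psi}|)$ and
\begin{equation}\label{eq:diff}
\tilde\psi-\psi=\sum_{k\in\mathcal J}\int_{\rho_k}^{\tilde\rho_k}\frac{s_kze^\rho}{1+s_kze^\rho}\,d\rho .
\end{equation}
The integrand has modulus at most $2|z|e^\rho$ for $k<0$, and at most $1\wedge|z|e^\rho$ for $k>0$.

\emph{Case $r_\infty>0$.} Here $\kappa=1$, so \eqref{eq:rho} and \eqref{eq:diff} give $|\tilde\psi-\psi|\le o(1/m)(1+|\zeta|)d^3$. By \eqref{eq:drift}, \eqref{eq:modulus} and \eqref{eq:invert}, we get $\E\Delta(m)=o(1/m)$, as required.

Next, $\gamma_k(i)\to e^{kr_\infty}$. By \eqref{eq:sum}, \eqref{eq:gamma} and \eqref{eq:tails}, $\Delta(m)$ has the same limit law as for the weights $e^{-r_\infty m}$. For these weights, the limit law of $\Delta(m)/2$ gives $k\in\Z$ a mass proportional to $e^{-r_\infty k^2}$ (\cite{T95}; see also \cite[Rem.~2]{KP}). Together with (a), this gives $\E\Delta(m)^2\sim v(m)$.

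\emph{Case $r_\infty=0$.} Here $z\to0$ for fixed $\zeta$, and $r\sum_{k<0}e^{2\rho_k}\to1/2$. Expanding the logarithms and using the alternating sum bound in \eqref{eq:gamma}, we get
\[
\psi=\zeta u/2-\zeta^2/4+o(1),
\]
locally uniformly in $(u,\zeta)$. The same holds for $\tilde\psi$. So both integrals in \eqref{eq:invert} equal $Q(u)+o(1)$, where
\[
Q(u):=\frac1{2\pi\ii}\int_{\operatorname{Re}\zeta=\zeta_0}e^{-\zeta u/2+\zeta^2/4}\,\frac{d\zeta}\zeta=\p(\mathcal N(0,2)>u).
\]
By \eqref{eq:tails} and (a), $\E\Delta(m)^2\sim2/r\sim v(m)$.

For the drift, split \eqref{eq:diff} into three parts. First, the terms with $k>0$ contribute at most $C(d/m)\sqrt r\,|\zeta|u^2e^{2u\sqrt r}$. For $k<0$, write the integrand as
\[
s_kze^\rho-\frac{z^2e^{2\rho}}{1+s_kze^\rho}.
\]

The second part is $z\sum_{k<0}s_k\delta_k$, where $\delta_k=e^{\tilde\rho_k}-e^{\rho_k}$. We have $\delta_0=0$ and
\[
\delta_{k+1}-\delta_k=\delta_k\big(e^{r(i-d+k)}-1\big)+e^{\rho_k}\big(e^{r(i-d+k)}-e^{r(i+k)}\big)=O\big(re^{\rho_k}(1+|k|r)\,d/m\big).
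\]
So $(\delta_k)$ has total variation $O(d/m)$. Since the signs $s_k$ alternate, the second part is $O(\sqrt r\,|\zeta|d/m)$.

The third part, coming from the quadratic term, is $O(|\zeta|^2d/m)$. By \eqref{eq:rho}, for fixed $\zeta$ it equals
\[
\frac dm\Big((1-\kappa)\zeta^2\int_0^\infty te^{-2t}\,dt+o(1)\Big)=\frac dm\Big(\frac{(1-\kappa)\zeta^2}4+o(1)\Big).
\]

Insert these estimates into \eqref{eq:invert} and use \eqref{eq:modulus}. Locally uniformly in $u$, we obtain
\[
H(i,d)-H(i-d,d)=\frac dm\big((1-\kappa)Q''(u)+o(1)\big).
\]
Throughout our range of $d$, the difference is bounded by $C(d/m)e^{-cu}$, up to the truncation errors. Thus \eqref{eq:drift} is a Riemann sum of mesh $2\sqrt r$, and
\[
mr\,\E\Delta(m)\to(1-\kappa)\int_0^\infty uQ''(u)\,du=(1-\kappa)Q(0)=\frac{1-\kappa}2 .
\]
Since $v(m)\sim2/r$, this proves (b).

\subsection{Lower bounds: parts (d) and (e)}
The successive counts $(i,j)$ at a site form a Markov chain. It adds $2$ to $j$ with probability $w(j)/(w(i)+w(j))$, and adds $2$ to $i$ otherwise. For a regular step, $\Phi(m)$ is the value of $j$ when $i$ first equals $m+1$. Write $v=v(m)$ and $r=r(m)$. We first compare this chain with fair coin tossing.

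Consider a path $(i_t,j_t)_{t\le N}$ in $[m/4,4m]^2$, with $N=O(v)$ and $D_t:=j_t-i_t=O(\sqrt v)$. Let $\epsilon_t=1$ if the step from time $t$ increases $j$, and $\epsilon_t=-1$ otherwise. By Assumption (SR),
\[
R_t:=\log\frac{w(i_t)}{w(j_t)}=r(i_t)D_t+O(1/m)=O(\sqrt r).
\]
The step has probability $(1+e^{\epsilon_tR_t})^{-1}\ge\frac12\exp(-\epsilon_tR_t/2-R_t^2/8)$. Now $4\epsilon_tD_t=D_{t+1}^2-D_t^2-4$ and $|r(i_{t+1})-r(i_t)|\le Cr/m$. Summation by parts therefore gives $\sum_t\epsilon_tR_t=O(1)$. Also $\sum_tR_t^2=O(1)$. Hence the path has probability at least $c2^{-N}$.

Fix $K$. Let the chain be at $(i,j)$, with $i\in[m/2,3m]$ and $|j-i|\le K\sqrt v$. Let $g_0\in[2,Kv]$ and $g_1\ge0$ be even, with $|g_1-g_0|\le K\sqrt{g_0}$. Then, for large $m$,
\begin{equation}\label{eq:fair}
\p(\text{the right count is $j+g_1$ when the left count first equals $i+g_0$})\ge c_K/\sqrt{g_0}.
\end{equation}
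Indeed, by Stirling's formula, at least $c_K2^{N}/\sqrt{g_0}$ paths realise this event, where $N=(g_0+g_1)/2$. By the reflection principle, at least half of them satisfy $\max_t|D_t-D_0|\le C_K\sqrt{g_0}$. The previous paragraph applies to each of these.

By (a), there is $K_1\geq1$ such that $\p(|\Delta(m_1)|\le K_1\sqrt v)\ge1/2$ for all $m_1\in[m/2,2m]$.

For (d), we may take $K_1\ge K$. Let $g_0$ be the smallest even integer with $g_0\ge4K_1^2v$. Condition on the chain up to the time when the left count reaches $m+1-g_0$. On $\{|\Delta(m-g_0)|\le K_1\sqrt v\}$, the number $g_1=j-\Phi(m-g_0)$ satisfies $|g_1-g_0|\le\sqrt{g_0}$. Thus \eqref{eq:fair} gives (d).

For (e), let $g_0$ be the largest even integer not exceeding $g\wedge(v+2)$, so that $g_0\ge g\wedge v$. Condition on the chain up to the time when the left count reaches $m+1+g-g_0$. This determines $\Phi(m)$. With probability at least $1/2$, we have $|\Delta(m+g-g_0)|\le K_1\sqrt v$, and then \eqref{eq:fair} applies to all even $g_1\in[g_0,g_0+8\sqrt{g_0}]$. At least $2\sqrt{g_0}$ of the resulting values of $\Phi(m+g)$ differ from $\Phi(m)+g$ by $\sqrt{g_0}$ or more. This proves (e). \qed

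\end{document}
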